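# Toeplitz minors by splitting a skew shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-García and Tierz showed that the limit of a Toeplitz minor equals the limit of the Toeplitz determinant times a finite sum of products of skew Schur functions. We prove this with one application of the Cauchy–Binet formula, taken over integer sequences that may have negative parts. Each term either has large degree or is a product of block triangular determinants, and the two blocks produce the two factors in the theorem. We then deduce the analytic form of the theorem, without assuming the strong Szegő theorem.

## 1. The theorem and its known proofs

Let $h_k$ be the complete homogeneous symmetric functions, with $h_0=1$ and $h_k=0$ for $k<0$. Put $H(x;z)=\sum_k h_k(x)z^k$. For two sets of variables $x,y$, let

$$
f(z)=H(x;z)H(y;z^{-1})=\sum_{n\in\mathbb Z}d_nz^n,
\qquad d_n=\sum_{r\in\mathbb Z}h_{n+r}(x)\,h_r(y).
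$$

For partitions $\lambda,\mu$ of length at most $N$, define

$$
D_N^{\lambda,\mu}=\det\big(d_{j-\lambda_j-k+\mu_k}\big)_{j,k=1}^N,
\qquad D_N=D_N^{\varnothing,\varnothing},
\qquad S_{\lambda,\mu}=\sum_\nu s_{\lambda/\nu}(y)\,s_{\mu/\nu}(x).
$$

The last sum runs over partitions $\nu$ and has finitely many nonzero terms. As in [GT], skew Schur functions are given by their Jacobi–Trudi determinants. Limits are taken in formal power series, so convergence means that each homogeneous component is eventually constant.

The main theorem of García-García and Tierz [GT, Theorem 1] is formula (2) below. We prove it through the finite form (1).

**Theorem 1.** *Let $\lambda,\mu$ have length at most $m$, where $m\ge1$. For every $N>m$,*

$$
D_N^{\lambda,\mu}=S_{\lambda,\mu}\,D_{N-m}+R_N, \tag{1}
$$

*where every term of $R_N$ has degree greater than $N-m$ in each of $x$ and $y$. Consequently, both limits below exist, and*

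$$
\lim_{N\to\infty}D_N^{\lambda,\mu}
=\sum_\nu s_{\lambda/\nu}(y)\,s_{\mu/\nu}(x)\cdot\lim_{N\to\infty}D_N. \tag{2}
$$

The square-summability assumption in [GT] is not needed for this formal statement. Numerical symbols, including those of [GT, Corollary 1], are treated in Section 3.

### Previous proofs

I know of three routes to (2), in its formal or analytic form.

1. **Unitary integrals.** Bump and Diaconis [BD] expressed the limit of $D_N^{\lambda,\mu}/D_N$ through characters of symmetric groups and Laguerre polynomials. Dehaye [D] converted their expression into $S_{\lambda,\mu}$, using differential operators on symmetric functions.

2. **Inverting Toeplitz matrices.** Tracy and Widom [TW] take a Schur complement. They use the convergence of the inverses of finite Toeplitz matrices, and evaluate the limit by Wiener–Hopf factorization. Lyons [L] gave a version using Hilbert space projections. A Cauchy–Binet expansion of the resulting determinant gives $S_{\lambda,\mu}$ [D]. This is the shortest earlier route I know that does not quote an equivalent identity.

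3. **The skew Cauchy identity.** In [GT], Cauchy–Binet is used to write $D_N^{\lambda,\mu}$ as a sum over partitions that *contain* $\lambda$ and $\mu$; see (5) below. This extends an argument of Gessel [G], and Petrov [P] has recently generalized the expansion. The limit is then evaluated by quoting the skew Cauchy identity [M, I.5, Example 26]. Given the expansion, that identity is equivalent to (2), so the factorization is done in its proof. Standard proofs use the Cauchy identity in auxiliary alphabets [M], the skew RSK correspondence [SS], or vertex operators (see [JLW]).

### What is new

We expand over sequences *contained in* $\lambda$ and $\mu$, allow negative parts, and cut each sequence after its $m$-th entry. The factorization then holds term by term. The proof needs one Cauchy–Binet expansion, as routes 2 and 3 also do. The matrix inversion of route 2 and the skew Cauchy identity of route 3 are replaced by the observation that a block of a matrix is zero.

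The ingredients are classical. Jacobi–Trudi determinants with negative parts appear, for example, in [B] and [BCY]. Facts (a)–(c) below are standard for partitions [M, I.5]. The contribution is their use to obtain (1), and hence (2), which I have not found in the literature.

## 2. Proof of Theorem 1

A *signature* of length $N$ is a sequence of integers $\gamma_1\ge\dots\ge\gamma_N$. Partitions are regarded as signatures by appending zeros. For signatures $\alpha,\gamma$ of length $N$, put

$$
s_{\alpha/\gamma}=\det\big(h_{\alpha_i-\gamma_j-i+j}\big)_{i,j=1}^N .
$$

For partitions this is the usual skew Schur function. Three facts can be read off the matrix.

**(a)** The determinant is homogeneous of degree $\sum_i(\alpha_i-\gamma_i)$.

**(b)** It vanishes unless $\gamma_r\le\alpha_r$ for all $r$. Indeed, if $\gamma_r>\alpha_r$, then the entries with $j\le r\le i$ are zero. So the first $r$ columns are supported in $r-1$ rows.

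**(c)** If $\gamma_m\ge\alpha_{m+1}$, then the entries with $j\le m<i$ are zero. So the determinant is the product of the determinants of its diagonal blocks, of sizes $m$ and $N-m$.

By the definition of $d_n$,

$$
d_{j-\lambda_j-k+\mu_k}=\sum_{t\in\mathbb Z}h_{\lambda_j-j-t}(y)\,h_{\mu_k-k-t}(x).
$$

Apply Cauchy–Binet, and write the chosen indices $t_1>\dots>t_N$ as $t_i=\gamma_i-i$. Up to any given degree only finitely many $t$ contribute, so the finite formula suffices. We get

$$
D_N^{\lambda,\mu}=\sum_{\gamma}s_{\lambda/\gamma}(y)\,s_{\mu/\gamma}(x), \tag{3}
$$

where $\gamma$ runs over signatures of length $N$. Since $\lambda_{m+1}=\mu_{m+1}=0$, fact (b) lets us assume $\gamma_{m+1}\le0$. Split the sum according to the sign of $\gamma_m$.

*Terms with $\gamma_m\ge0$.* Here $\gamma$ is a concatenation $(\nu,\kappa)$. The piece $\nu$ is an arbitrary partition with at most $m$ parts, and $\kappa$ is an arbitrary signature of length $N-m$ with nonpositive parts. By (c),

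$$
s_{\lambda/\gamma}=s_{\lambda/\nu}\,s_{\varnothing/\kappa},
\qquad s_{\mu/\gamma}=s_{\mu/\nu}\,s_{\varnothing/\kappa}.
$$

These terms therefore add up to

$$
\sum_\nu s_{\lambda/\nu}(y)\,s_{\mu/\nu}(x)\cdot\sum_\kappa s_{\varnothing/\kappa}(y)\,s_{\varnothing/\kappa}(x)
=S_{\lambda,\mu}\,D_{N-m},
$$

by (b) and by (3) applied to $D_{N-m}$.

*Terms with $\gamma_m<0$.* Here the $N-m+1$ parts $\gamma_m,\dots,\gamma_N$ are all negative. By (a) and (b), a nonzero term has degree at least $N-m+1$ in each of $x$ and $y$. Let $R_N$ be the sum of these terms. This proves (1).

For $\lambda=\mu=\varnothing$ and $m=1$, formula (1) says that $D_N-D_{N-1}$ has no terms of degree below $N$. Hence $\lim D_N$ exists. Letting $N\to\infty$ in (1) gives (2). ∎

In terms of diagrams, a shape $\lambda/\gamma$ with at most $N-m$ boxes falls into two independent pieces. The top piece produces $S_{\lambda,\mu}$, and the bottom piece produces the Toeplitz determinant.

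The proof is unchanged if each $h_k$ is replaced by the elementary symmetric function $e_k$. The determinants then represent skew Schur functions of conjugate shapes. This gives the variant for $E(x;z)E(y;z^{-1})$ stated in [GT].

## 3. The analytic form

This section passes from the formal theorem to numerical symbols. For a complex sequence $a=(a_k)$ with $a_0=1$, let $s_{\alpha/\gamma}(a)$ be the determinant above with $a_k$ in place of $h_k$.

**Theorem 2.** *Let $c_k\in\mathbb C$, for $k\ne0$, satisfy $\sum|k||c_k|^2<\infty$. On the unit circle let $f(z)=\exp\sum_{k\ne0}c_kz^k$, and put*

$$
a(z)=\sum_{k\ge0}a_kz^k=\exp\sum_{k\ge1}c_kz^k,
\qquad
b(z)=\sum_{k\ge0}b_kz^k=\exp\sum_{k\ge1}c_{-k}z^k.
$$

*Then $f$ is integrable, and the minors formed from its Fourier coefficients satisfy*

$$
\lim_{N\to\infty}D_N^{\lambda,\mu}(f)
=\exp\Big(\sum_{k\ge1}kc_kc_{-k}\Big)\sum_\nu s_{\lambda/\nu}(b)\,s_{\mu/\nu}(a). \tag{4}
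$$

This contains [GT, Corollary 1], which uses the same normalization $c_0=0$ and also assumes $\sum|c_k|<\infty$. The case $\lambda=\mu=\varnothing$ is the strong Szegő theorem. Its connection with the Cauchy identity is well known [BD, TW2].

**Proof.** The first two steps are formal. The third uses positivity to obtain convergence.

*Step 1: an expansion whose terms do not depend on $N$.* We can also write

$$
d_{j-\lambda_j-k+\mu_k}=\sum_{t\in\mathbb Z}h_{t-\lambda_j+j}(x)\,h_{t-\mu_k+k}(y).
$$

Apply Cauchy–Binet with $t_i=\rho_i-i$. By (b), only partitions $\rho$ contribute, and we recover the expansion of [GT]:

$$
D_N^{\lambda,\mu}=\sum_{\ell(\rho)\le N}s_{\rho/\lambda}(x)\,s_{\rho/\mu}(y). \tag{5}
$$

*Step 2: the value of $Z=\lim D_N$.* This is the ordinary Cauchy identity, which also follows quickly from Theorem 1. Adjoining a variable $u$ to $y$ replaces $d_n$ by $g_n=\sum_{r\ge0}u^rd_{n+r}$.

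In $\det(g_{j-k})$, subtract $u$ times column $k-1$ from column $k$, for $k=N,\dots,2$. Since $g_n-ug_{n+1}=d_n$, linearity in the first column gives

$$
\det(g_{j-k})_{j,k=1}^N=\sum_{r\ge0}u^rD_N^{\varnothing,(r)}.
$$

By (2), this tends to $\sum_r u^rh_r(x)Z=H(x;u)Z$. When $y$ is empty, the Toeplitz matrix is unitriangular and $Z=1$. Hence $Z=\prod_jH(x;y_j)$ for every finite set $y$, and therefore as an identity of symmetric functions.

Now $H(x;u)=\exp\sum_{k\ge1}p_k(x)u^k/k$, where the $p_k$ are the power sums. So (2) and (5) give

$$
\sum_\rho s_{\rho/\lambda}(x)\,s_{\rho/\mu}(y)
=S_{\lambda,\mu}\,\exp\sum_{k\ge1}\frac{p_k(x)p_k(y)}{k}. \tag{6}
$$

This is the skew Cauchy identity, obtained here as a consequence of Theorem 1.

*Step 3: specialization.* In each degree, (6) is a polynomial identity in the algebraically independent power sums. Substitute $p_k(x)\mapsto kc_k$ and $p_k(y)\mapsto kc_{-k}$. This sends $h_k(x)$ to $a_k$ and $h_k(y)$ to $b_k$.

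The series on the right becomes absolutely convergent, because $S_{\lambda,\mu}$ is a polynomial and $\sum k|c_kc_{-k}|<\infty$. Summing degree by degree, we get

$$
\sum_{n\ge0}\ \sum_{|\rho|=n}s_{\rho/\lambda}(a)\,s_{\rho/\mu}(b)
=\exp\Big(\sum_{k\ge1}kc_kc_{-k}\Big)\sum_\nu s_{\lambda/\nu}(b)\,s_{\mu/\nu}(a). \tag{7}
$$

Apply (7) with $\mu=\lambda$ and with $c_{-k}$ replaced by $\overline{c_k}$ for $k\ge1$. The terms on the left become $|s_{\rho/\lambda}(a)|^2$. Arguing in the same way for $b$, we obtain

$$
\sum_\rho|s_{\rho/\lambda}(a)|^2<\infty,
\qquad
\sum_\rho|s_{\rho/\mu}(b)|^2<\infty. \tag{8}
$$

By Cauchy–Schwarz, the sum over all $\rho$ in (7) converges absolutely.

Taking $\lambda=\mu=\varnothing$ and only one-row partitions $\rho$ in (8) shows that $(a_k)$ and $(b_k)$ are square summable. Radial limits give $f(z)=a(z)b(z^{-1})$ almost everywhere on the circle. So $f$ is integrable, and its Fourier coefficients are the absolutely convergent sums $\sum_r a_{n+r}b_r$.

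It follows that (5) holds numerically, with $a,b$ in place of $x,y$. To see this, restrict to $|t|\le M$ in Step 1, apply finite Cauchy–Binet, and let $M\to\infty$. Finally, let $N\to\infty$ in (5). By absolute convergence the limit is the sum in (7), which proves (4). ∎
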